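\documentclass[10pt]{article}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ed}{\dot{\varepsilon}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Coil--Stretch Hysteresis for Bead--Spring Chains\\ with Hydrodynamic Interactions:\\ Friction Estimates and Metastability}
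\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1974 de Gennes predicted that hydrodynamic interactions make a long polymer bistable in extensional flow.
We prove this for a three-dimensional Brownian chain of $N$ finitely extensible springs with a regularized Oseen mobility, without preaveraging or any closure approximation.
For strain rates from a constant times $N^{-2}$ up to $N^{-3/2-\delta}$, a coiled chain stays coiled and a stretched chain stays stretched, both for times that are stretched-exponential in $N$.
The lower end of this window is sharp up to a constant factor.
The statement on the stretched state requires springs of extensibility at least $N^2(\log N)^2$, while the one on the coil holds uniformly in the extensibility.
The main ingredient is a bound for the friction matrix of a random coil, which we derive from a pressure estimate outside a random walk.
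\end{abstract}

\section{Introduction}

A flexible polymer in an extensional flow is pulled apart by viscous drag and pulled together by entropic elasticity.
The drag depends on its shape.
A coil shields its interior from the flow, so a chain of $N$ segments should relax on the Zimm time $N^{3/2}$ \cite{zimm}.
A stretched chain is exposed along its whole length, and should relax roughly on the Rouse time $N^2$ \cite{rouse}.
De Gennes \cite{degennes} concluded that at strain rates between $N^{-2}$ and $N^{-3/2}$ the flow can neither open a coil nor release a stretched chain, so that the state of the molecule depends on its history; see also \cite{tanner,hinch}.
This is known as coil--stretch hysteresis.

In this paper we derive it from the stochastic equations of a bead--spring chain.
The difficulty is that shielding is a collective effect of all the beads.
The mobility matrix varies with the configuration, and because of this the driven dynamics is not a gradient system and has no explicit steady state.

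\subsection{The bead--spring chain in a linear flow}

Let $X_0,\dots,X_N\in\R^3$ be the beads and $b_k=X_k-X_{k-1}$ the bonds.
We write $b=DX$ and $\diam b=\max_{i,j}|X_i-X_j|$.
The springs obey the FENE law \cite{warner} with maximal length $\ell\ge2$, so the energy is
\begin{equation}
U(b)=\sum_{k=1}^NV(b_k),\qquad V(q)=-\frac{\ell^2}{2}\log\Big(1-\frac{|q|^2}{\ell^2}\Big),\qquad b\in\cO:=\{b:\ \max_k|b_k|<\ell\}.
\end{equation}
The equilibrium law is the probability measure $\mu\propto e^{-U}db$.

Each bead has a local friction and is coupled to a Stokes fluid through a radial function $\phi\in C_0^\infty(B_1)$ with $\int\phi=1$.
As in \cite{peskin,ahlrichs}, the same function spreads the force and samples the velocity.
This gives the mobility
\begin{equation}\label{eq:M}
M_{ij}(X)=\delta_{ij}I+G_\phi(X_i-X_j),\qquad G_\phi=\phi*G*\phi,\qquad G(x)=\frac1{8\pi}\Big(\frac{I}{|x|}+\frac{x\otimes x}{|x|^3}\Big).
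\end{equation}
The kernel $G_\phi$ is smooth and divergence-free, with bounded derivatives and $|G_\phi(x)|\le C/(1+|x|)$.
By symmetry $I+G_\phi(0)=mI$, where $m>1$ is the mobility of one bead.
We have normalized the bead radius and the viscosity; other fixed values only change constants.

In the ambient flow $x\mapsto\kappa x$, where $\tr\kappa=0$ and the operator norm $\ed=\|\kappa\|$ is the strain rate, the beads solve
\begin{equation}\label{eq:sde}
dX=\big(\kappa X-M(X)\nabla_XU\big)\,dt+\sqrt{2M(X)}\,dW .
\end{equation}
Since $M$ is divergence-free, the bonds form a diffusion with generator
\begin{equation}\label{eq:gen}
\mathcal L=e^{U}\dv\big(e^{-U}A\nabla\big)+\kappa b\cdot\nabla,\qquad A=DMD^{T}.
\end{equation}
We call $A^{-1}$ the \emph{friction matrix}.
Let $R=DD^T$ be the Rouse matrix, which is tridiagonal with entries $-1,2,-1$.
Then
\begin{equation}\label{eq:Abounds}
\lambda I\le R\le A\le CN\,I,\qquad \lambda=4\sin^2\frac{\pi}{2(N+1)}\sim\frac{\pi^2}{N^2}.
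\end{equation}
We write $\PP_\nu$ for the law of the process with initial distribution $\nu$.
All our initial distributions have densities, and for these the process stays in $\cO$ (Remark \ref{rmk:boundary}).
The flow is \emph{extensional} if $\kappa=\ed\hat\kappa$, where $\hat\kappa=\diag(1,-a,a-1)$ with $a\in[0,1]$.
This includes uniaxial and planar extension.

\subsection{The hysteresis problem}

The arguments of \cite{degennes,tanner,hinch} replace the chain by a dumbbell whose friction is a postulated function of its length.
Fan, Bird, and Renardy \cite{fan} objected that the multivalued steady states found there come from approximations, since the Fokker--Planck equation is linear and has only one steady state.
Hysteresis must therefore be understood as metastability, with lifetimes that diverge with $N$.
In this form it was observed for DNA by Schroeder et al.\ \cite{schroeder03} and reproduced by Brownian dynamics \cite{schroeder04}.
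Prabhakar and Prakash \cite{prabhakar} obtained it from closure approximations for FENE chains with hydrodynamic interactions.
Beck and Shaqfeh \cite{beck} developed a Kramers theory for a chain tethered to a wall.

On the mathematical side, entropy methods give convergence to equilibrium for models with constant mobility \cite{jllo,barrett}, and geometric ergodicity is known for two beads in a stochastic Stokes flow \cite{mmp}.
Recently Zhu et al.\ \cite{zhu} analyzed the coil--stretch transition by large deviations for a chain without hydrodynamic interactions, where the steady state is an explicit Gibbs measure.
We know of no earlier proof of hysteresis for a chain with hydrodynamic interactions.

\subsection{Main results}

Throughout, $c,C>0$ depend only on $\phi$, and $N$ is larger than a constant that depends only on $\phi$ and, where it appears, on $\delta$.

\begin{theorem}[Coil--stretch hysteresis]\label{thm:main}
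Let $\delta\in(0,\frac12)$ and $\ell\ge N^2(\log N)^2$.
Consider an extensional flow with
\begin{equation}
2m\lambda\le\ed\le N^{-3/2-\delta},
\end{equation}
and let $T=\exp(N^{\delta/25})$.
Then there is an initial law $\nu$ such that
\begin{align}
\PP_\mu\big(\diam b(t)\le N^{1/2+\delta}\ \text{ for all }t\le T\big)&\ge1-1/T,\\
\PP_\nu\big(|X_N(t)-X_0(t)|\ge N\ell/16\ \text{ for all }t\le T\big)&\ge1-1/T .
\end{align}
In particular, the total variation mixing time of the bond process exceeds $T$.
\end{theorem}

Thus the coil coexists with a state that extends over a fixed fraction of the contour length $N\ell$.
The endpoints of the window differ by a factor of order $N^{1/2-\delta}$, in agreement with de Gennes' exponent $1/2$.
Theorem \ref{thm:main} combines the next two results.

\begin{theorem}[Persistence of the coil]\label{thm:coil}
Let $\ell\ge2$ and $(\log N)^4\le K\le N$.
Let $\kappa$ be any traceless matrix with $\ed\le K^{-7}N^{-3/2}$, and let $T=\exp(cK^{3/10})$.
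Then
\begin{equation}
\PP_\mu\big(\diam b(t)\le3K\sqrt N\ \text{ for all }t\le T\big)\ge1-1/T .
\end{equation}
Moreover, for each $t\le T$ the law of $b(t)$ is within $CK^{-1/2}$ of $\mu$ in total variation.
\end{theorem}

\begin{theorem}[Persistence of the stretched state]\label{thm:stretch}
Let $\ell\ge N^2(\log N)^2$, and consider an extensional flow with $2m\lambda\le\ed\le N^{-3/2}$.
Let $T=\exp(c\ell^2/N^2)$.
There is a law $\nu$, with $\log\|d\nu/d\mu\|_{L^\infty}\le(N\ell)^C$, such that
\begin{equation}
\PP_\nu\big(|X_N(t)-X_0(t)|\ge N\ell/16\ \text{ for all }t\le T\big)\ge1-1/T .
\end{equation}
\end{theorem}

Our last result shows that the lower end of the window has the correct order.

\begin{theorem}[Collapse below the Rouse rate]\label{thm:collapse}
Let $\ell\ge2$ and $\ed\le\lambda/4$.
Let $b(0)$ have law $h_0\mu$ with $h_0\in L^2(\mu)$.
Then for all $t\ge4\lambda^{-1}\log\big(1+\log\|h_0\|_{L^2(\mu)}^2\big)$ and $s>0$,
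\begin{equation}
\PP\big(\diam b(t)>s\sqrt N\big)\le Ce^{-s^2/48}.
\end{equation}
In particular, the state $\nu$ of Theorem \ref{thm:stretch} returns to a coil within time $CN^2\log(N\ell)$ once the strain rate is lowered to $\lambda/4$.
\end{theorem}

\begin{remark}
With $K=(\log N)^4$, Theorem \ref{thm:coil} gives the coil a superpolynomial lifetime up to the rate $N^{-3/2}(\log N)^{-28}$.
We have not optimized the exponents of $K$.
\end{remark}

\begin{remark}\label{rmk:limits}
Two limitations should be stated.
First, Theorems \ref{thm:main} and \ref{thm:stretch} concern chains in which each spring represents many Kuhn segments.
We do not prove persistence of the stretched state for fixed $\ell$.
Second, we do not prove that the coil unravels quickly when $\ed\gg N^{-3/2}$.
The true window therefore contains the predicted one, up to the losses above, but its upper end is not shown to be optimal.
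\end{remark}

\subsection{Scheme of the proofs and organization of the paper}

In each regime we write $\mathcal L$ as a reversible operator plus a drift $v$.
The effect of the drift is measured by the product $\tau\Phi$, where $\tau$ is a local logarithmic Sobolev constant and $\Phi=v\cdot A^{-1}v$.
We show that the process leaves a set slowly if $\tau\Phi$ is small compared with the free energy barrier of that set.

For the coil, $v=\kappa b$ is the restriction of a smooth incompressible field, which gives $\Phi\lesssim\ed^2(\diam b)^3$.
The bound $A\ge R$ only yields $\tau\lesssim N^2$, which is too weak.
To reach the Zimm time we need the following static estimate, which is the core of the paper.

\begin{proposition}[Friction of a random coil]\label{prop:friction}
For $\ell\ge2$ and $(\log N)^4\le K\le N$,
\begin{equation}
\mu\Big(\diam b>K\sqrt N\ \text{ or }\ \tr A^{-1}>CK^{10}N^{3/2}\Big)\le\exp(-cK^{3/10}).
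\end{equation}
\end{proposition}

A diagonal entry of $A^{-1}$ is at most the drag needed to move one part of the chain while the rest is held fixed.
These two parts interpenetrate.
Their contacts can be counted, but we must also exclude that the beads form a wall that blocks the incompressible fluid.
We do so by finding, at every scale, a network of channels that avoids the chain, and by estimating the pressure along it.

Section \ref{sec:exit} proves the exit-time estimate, and Section \ref{sec:friction} proves Proposition \ref{prop:friction}.
The theorems follow in Section \ref{sec:proofs}.
Section \ref{sec:discussion} discusses the mechanism and some open questions.
Two deterministic lemmas are proved in the appendices.

\section{Exit-Time Estimates for Driven Diffusions}\label{sec:exit}

For a probability measure $\nu$, let $\Ent_\nu(g)=\int g\log g\,d\nu-\int g\,d\nu\,\log\int g\,d\nu$.
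We use the following standard facts \cite{bakry,bobkov}.
If $\nu\propto e^{-\Psi}$ on a convex open set and $\nabla^2\Psi\ge\alpha I$, then
\begin{equation}\label{eq:BE}
\Ent_\nu(f^2)\le\frac2\alpha\int|\nabla f|^2d\nu,\qquad\int e^{\xi\cdot(b-\int b\,d\nu)}d\nu\le e^{|\xi|^2/2\alpha}.
\end{equation}
This applies to $\mu$ with $\alpha=1$.
Together with Doob's inequality for each coordinate, it gives
\begin{equation}\label{eq:diam}
\mu(\diam b>s\sqrt N)\le6e^{-s^2/24}.
\end{equation}

Now let $\Omega\subset\cO$ be open.
Let $\nu\propto e^{-\Psi}$ be a probability measure on an open set containing $\Omega$, with $\Psi$ smooth.
In $\Omega$ write
\begin{equation}
\mathcal L=e^\Psi\dv(e^{-\Psi}A\nabla)+v\cdot\nabla,\qquad\Phi=v\cdot A^{-1}v,\qquad\cE(f,g)=\int\nabla f\cdot A\nabla g\,d\nu,
\end{equation}
and set $\cE(f)=\cE(f,f)$.
Let $T_\Omega$ be the exit time from $\Omega$.
The next lemma is a localized form of the usual argument with logarithmic Sobolev inequalities; compare \cite{gross,jllo}.

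\begin{lemma}\label{lem:exit}
Assume that $\Ent_\nu(f^2)\le\tau\cE(f)$ for all Lipschitz $f$ with compact support in $\Omega$.
\begin{enumerate}[label=(\alph*)]
\item Let $B=\log\int\exp(2\tau\Phi\mathbf 1_\Omega)\,d\nu<\infty$, and let $b(0)$ have law $h_0\nu$.
Then $\PP(b(t)\in\cdot\,,\ t<T_\Omega)$ has a density $h_t$ with respect to $\nu$, and
\[
\log\|h_t\|_{L^2(\nu)}^2\le e^{-t/2\tau}\log\|h_0\|_{L^2(\nu)}^2+B .
\]
\item Suppose $\Phi\le\Phi_0$ in $\Omega$.
If $\chi$ is Lipschitz with values in $[0,1]$ and compact support in $\Omega$, then
\[
\PP_\nu(T_\Omega\le t)\le\nu(\chi<1)+\cE(\chi)^{1/2}\Big(\sqrt t+2t\sqrt{\Phi_0}\,e^{\tau\Phi_0}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega'\Subset\Omega$ be a smooth open set, and let $g=g_t$ be the density of the process killed on leaving $\Omega'$.
It solves the uniformly parabolic Dirichlet problem
\begin{equation}\label{eq:weak}
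\frac d{dt}\int gf\,d\nu=-\cE(g,f)+\int g\,v\cdot\nabla f\,d\nu,\qquad f\in H^1_0(\Omega').
\end{equation}
Since $|v\cdot\nabla f|^2\le\Phi\,\nabla f\cdot A\nabla f$, the function $y=\int g^2d\nu$ satisfies
\begin{equation}\label{eq:energy}
y'\le-\cE(g)+\int\Phi g^2d\nu .
\end{equation}
The entropy inequality gives $2\tau\int\Phi g^2d\nu\le\Ent_\nu(g^2)+By$.
Jensen's inequality for the measure $g^2\nu/y$, together with $\int g\,d\nu\le1$, gives $\int g^2\log g\,d\nu\ge y\log y$.
Hence $\Ent_\nu(g^2)\ge y\log y$, and
\[
(\log y)'\le\frac{B-\log y}{2\tau}.
\]
Integrating and letting $\Omega'\uparrow\Omega$ proves (a).

For (b), take $h_0=1$ and $\Omega'\supset\operatorname{supp}\chi$.
Then $y\le S:=e^{2\tau\Phi_0}$, and \eqref{eq:energy} gives $\int_0^t\cE(g)\le1+\Phi_0St$.
Taking $f=\chi$ in \eqref{eq:weak}, we find
\[
\PP_\nu(T_\Omega>t)\ge\int\chi g_t\,d\nu\ge\int\chi\,d\nu-\cE(\chi)^{1/2}\int_0^t\big(\cE(g)^{1/2}+\sqrt{\Phi_0S}\big)\,dt'.
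\]
The Cauchy--Schwarz inequality in time completes the proof.
\end{proof}

\begin{remark}\label{rmk:boundary}
When $\nu=\mu$, it suffices in (b) that the support of $\chi$ be a subset of $\Omega$ that is closed in $\cO$.
Indeed, multiply $\chi$ by cutoffs that vanish within distance $1/n$ of $\partial\cO$ and equal $1$ beyond distance $2/n$.
Their energies are $O(n^{1-\ell^2/2})$ for fixed $N$ and $\ell$, and so tend to zero.
The choice $\Omega=\cO$, $\chi=1$, $\tau=2/\lambda$ shows that $\partial\cO$ is almost surely never reached.
\end{remark}

\section{Static Estimates for the Friction Matrix}\label{sec:friction}

In this section we set $X_0=0$ and $L=K\sqrt N$.
For $\sigma\in\R^{3N}$ let $f=D^T\sigma$, so that $\sum_{i<k}f_i=-\sigma_k$.
Let $(u,p)$ be the decaying solution of
\begin{equation}\label{eq:stokes}
-\Delta u+\nabla p=F:=\sum_{i=0}^Nf_i\,\phi(\cdot-X_i),\qquad\dv u=0 .
\end{equation}
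By \eqref{eq:M},
\begin{equation}\label{eq:var}
\sigma\cdot A\sigma=|f|^2+\|\nabla u\|_{L^2}^2,\qquad v\cdot A^{-1}v=\sup_{\sigma\ne0}\frac{(\sigma\cdot v)^2}{\sigma\cdot A\sigma}.
\end{equation}
Variational formulas of this type go back to \cite{rotne,fixman}.

\subsection{Preliminary estimates}

Under $\mu$ the beads form a random walk with isotropic steps, which we extend to infinite length.
By isotropy, a nonnegative superharmonic function evaluated along the walk is a supermartingale.
We record three consequences, all uniform in $\ell$.

First, if such a function $h$ satisfies $h\ge1$ on a closed set $E$, then
\begin{equation}\label{eq:hit}
\PP_x(\text{hit }E)\le h(x).
\end{equation}
In particular, the closed ball $B(z,r)$ is hit with probability at most $r/|x-z|$.

Second, $h(x)=(1+|x|^2)^{-1/2}$ is strictly superharmonic, and the step density is bounded.
Hence $h(x)-\EE h(x+b_1)\ge c$ for $|x|\le2$, so the expected number of visits to a ball of radius $2$ is at most $C$ from any starting point.
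By the Markov property,
\begin{equation}\label{eq:visits}
\PP_x\big(\text{more than }K\text{ visits to }B(x,2)\big)\le Ce^{-cK}.
\end{equation}

Third, let $E_1,\dots,E_n$ be closed sets, let $E_0=\{x\}$, and let $q_{ij}\ge\sup_{y\in E_i}\PP_y(\text{hit }E_j)$.
Ordering the first hitting times and using the strong Markov property gives
\begin{equation}\label{eq:multi}
\PP_x(\text{hit all of }E_1,\dots,E_n)\le\sum_\pi q_{0\pi(1)}\,q_{\pi(1)\pi(2)}\cdots q_{\pi(n-1)\pi(n)},
\end{equation}
where $\pi$ runs over the permutations of $\{1,\dots,n\}$.

\subsection{Geometry of a typical coil}

Let $S_k^-=\{X_i:0\le i<k\}$ and $S_k^+=\{X_i:k\le i\le N\}$.
Let $\rho_j=2^{j+2}$, and let $J$ be the least index with $\rho_J\ge L$, so that $J\le C\log N$.
Fix a large integer $\Lambda$, chosen below as an absolute constant.

An edge of the lattice $\Lambda\rho_j\Z^3$ is \emph{$j$-free} if its distance from every bead exceeds $\rho_j$.
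A vertex is \emph{$j$-bad} if one of its six edges is not $j$-free.
We identify the lattice with $\Z^3$ and measure lattice distances and diameters in $|\cdot|_\infty$.
Two vertices at lattice distance $1$ are called $*$-adjacent.

\begin{lemma}\label{lem:geometry}
Outside an event of $\mu$-probability at most $\exp(-cK^{3/10})$, the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item $\diam b\le L$.
\item Every closed unit ball contains at most $K$ beads.
\item For every $k$ and every dyadic $r\in[1,20L]$, at most $K^2L/r$ points $z\in X_k+r\Z^3$ lie within distance $2r$ of both $S_k^-$ and $S_k^+$.
\item For $0\le j\le J$, every $*$-connected set of $j$-bad vertices has diameter less than $K$.
\end{enumerate}
\end{lemma}

The proof of (G3) uses the moment method for intersections \cite{chen}.
The proof of (G4) adapts two ideas from the theory of random interlacements: thin segments are hard to hit \cite{sidoravicius}, and a large connected set contains a sparse binary tree \cite{rath}.

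\begin{proof}
Since $K^{3/10}\ge(\log N)^{6/5}$, factors $N^C$ in the probabilities are harmless.
Property (G1) follows from \eqref{eq:diam}.
Property (G2) follows from \eqref{eq:visits}, applied at the first bead in the ball.

\setcounter{step}{0}
\begin{step}[Contacts]
Fix $k$ and $r$, and move the origin to $X_k$.
The sets $S_k^\pm$ then lie on two independent walks from $0$.
Let $Z$ count the points $z\in r\Z^3$ with $|z|\le100L$ such that both walks hit $B(z,2r)$.
On (G1), $Z$ dominates the count in (G3).

For these balls we may take $q(z,z')=Cr/(r+|z-z'|)$, and then $\sum_{|z'|\le100L}q(z,z')^2\le CL/r$ for all $z$.
By independence, \eqref{eq:multi}, and the Cauchy--Schwarz inequality, with $z_{\pi(0)}=0$,
\[
\EE Z^n\le\sum_{z_1,\dots,z_n}n!\sum_\pi\prod_{i=1}^nq(z_{\pi(i-1)},z_{\pi(i)})^2\le(n!)^2(CL/r)^n .
\]
Taking $n=\lfloor cK\rfloor$ gives $\PP(Z>K^2L/r)\le(Cn^2/K^2)^n\le Ce^{-cK}$.
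A union bound over $k$ and $r$ proves (G3).
\end{step}

\begin{step}[Hitting a star]
Fix $j$ and write $\rho=\rho_j$.
Let $\Sigma_z$ be the union of the six edges at the vertex $z$, and let $E_z$ be its closed $\rho$-neighborhood.
If $z$ is bad, the walk hits $E_z$.

The potential $h_z(x)=\int_{\Sigma_z}|x-y|^{-1}d\mathcal H^1(y)$ is superharmonic.
On $E_z$ it is at least $\int_0^{\Lambda\rho}(\rho+s)^{-1}ds=\log(1+\Lambda)$.
If $z'$ is at lattice distance $d\ge5$ from $z$, then $E_{z'}$ is at distance at least $(d-3)\Lambda\rho$ from $\Sigma_z$, so $h_z\le15/d$ on $E_{z'}$.
By \eqref{eq:hit} we may take
\begin{equation}\label{eq:star}
q(z',z)=\frac{15}{d\,\log(1+\Lambda)}.
\end{equation}
\end{step}

\begin{step}[Binary trees]
Let $n$ be the largest integer with $2\cdot10^n\le K$, so that $2^n\ge cK^{3/10}$.
Suppose $\cC$ is a $*$-connected bad set of diameter at least $K$.
Choose a root in $\cC$ and give it level $n$.
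To a point $z$ of level $i\ge1$ assign two children of level $i-1$: the point $z$ itself, and a point $z'\in\cC$ at distance exactly $10^i$ from $z$.
Such a point exists because $\cC$ is $*$-connected and has diameter at least $2\cdot10^i$.
This produces $2^n$ bad leaves.

On (G1) there are at most $CL^3$ possible roots.
For each root, the number of possible trees is at most
\[
\prod_{i=1}^n(2\cdot10^i+1)^{3\cdot2^{n-i}}\le C_0^{2^n},
\]
where $C_0$ is absolute.

The descendants of a point of level $i-1$ stay within distance $10^i/9$ of it.
Hence two leaves whose last common ancestor has level $i$ are at distance at least $10^i/2$.
For a given leaf, there are $2^{i-1}$ such leaves.
By \eqref{eq:star}, for each leaf $z$,
\[
\sum_{\text{leaves }z'\ne z}q(z,z')\le\frac{15}{\log(1+\Lambda)}\sum_{i\ge1}\frac{2^i}{10^i}\le\frac4{\log(1+\Lambda)}.
\]
By \eqref{eq:multi}, all leaves of a given tree are bad with probability at most $2^n\big(4/\log(1+\Lambda)\big)^{2^n-1}$.
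Choose $\Lambda$ so that $4C_0/\log(1+\Lambda)\le e^{-2}$.
Summing over trees, roots, and $j$, we find that (G1) holds and (G4) fails with probability at most $N^Ce^{-2^n}$.\qedhere
\end{step}
\end{proof}

Property (G4) yields a connected network of free edges, by the following lemma.
It is proved in Appendix \ref{app:lattice}, along the lines of a similar step in \cite{drewitz}.
In its statement, paths are nearest-neighbor paths.

\begin{lemma}\label{lem:lattice}
Let $\mathcal B\subset\Z^3$ be finite, and suppose its $*$-components have diameter less than $K$.
Let $\cG$ be the infinite nearest-neighbor component of $\Z^3\setminus\mathcal B$.
\begin{enumerate}[label=(\roman*)]
\item Every infinite self-avoiding path from a site $z$ meets $\cG$ before its distance from $z$ exceeds $K+1$.
\item Two sites of $\cG$ at distance $d$ are joined by a path in $\cG$ that stays within distance $d+K+1$ of the first.
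\end{enumerate}
\end{lemma}

\subsection{The pressure estimate}

We now bound the pressure by the dissipation.
Chaining arguments of this kind are familiar for the divergence equation on John domains \cite{acosta}.

\begin{lemma}\label{lem:pressure}
Assume (G1), (G2), and (G4).
For every $\sigma$ there is a constant $\bar p$ such that
\begin{equation}
\|p-\bar p\|_{L^2(B_{4L})}\le CK^3\log N\,\big(\|\nabla u\|_{L^2}+|f|\big).
\end{equation}
\end{lemma}

\begin{proof}
\setcounter{step}{0}
\begin{step}[Pressure along a free path]
Let $y$ lie on a $j$-free edge.
Then $F=0$ in $B(y,\rho_j/2)$, so $p$ is harmonic there and $\nabla p=\Delta u$.
Averaging this identity against a radial bump function and integrating by parts once, we get
\[
|\nabla p(y)|\le C\rho_j^{-5/2}\|\nabla u\|_{L^2(B(y,\rho_j))}.
\]
Suppose $y$ and $y'$ are joined by a path of $j$-free edges inside $B(x,CK\rho_j)$.
We may take the path self-avoiding, so that it has at most $CK^3$ edges.
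The $\rho_j$-neighborhoods of these edges have bounded overlap.
Integrating along the path and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:path}
|p(y)-p(y')|\le CK^{3/2}\rho_j^{-3/2}\|\nabla u\|_{L^2(B(x,CK\rho_j))}.
\end{equation}
\end{step}

\begin{step}[Passing between scales]
Let $\cG_j\subset\Lambda\rho_j\Z^3$ be the set given by Lemma \ref{lem:lattice} for the $j$-bad vertices.
Paths in $\cG_j$ consist of $j$-free edges.
Let $y_j(x)$ be a point of $\cG_j$ nearest to $x$, chosen measurably.
By (i), $|y_j(x)-x|\le CK\rho_j$.

Let $j<J$.
There is an infinite self-avoiding path in $\cG_{j+1}$ that starts at $y_{j+1}(x)$.
Bisecting its edges gives a path of $j$-free edges in the finer lattice.
By (i) this path meets $\cG_j$ inside $B(x,CK\rho_j)$, and by (ii) we can continue from there to $y_j(x)$.
Thus \eqref{eq:path} applies to $y_j(x)$ and $y_{j+1}(x)$.
Squaring and integrating in $x$,
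\begin{equation}\label{eq:middle}
\|p\circ y_j-p\circ y_{j+1}\|_{L^2(\R^3)}\le CK^3\|\nabla u\|_{L^2}.
\end{equation}
\end{step}

\begin{step}[The extreme scales]
Set $\bar p=p(y_J(0))$.
For $|x|\le4L$, part (ii) joins $y_J(x)$ to $y_J(0)$ inside $B(0,CK\rho_J)$.
Since $\rho_J\ge L$, \eqref{eq:path} gives
\begin{equation}\label{eq:top}
\|p\circ y_J-\bar p\|_{L^2(B_{4L})}\le CK^{3/2}\|\nabla u\|_{L^2}.
\end{equation}
At the smallest scale, $\nabla p$ is the gradient part of $F$, so (G2) gives $\|\nabla p\|_{H^2}\le\|F\|_{H^2}\le CK^{1/2}|f|$.
By the Sobolev embedding on unit balls, $|p(x)-p(y_0(x))|\le CK\|\nabla p\|_{H^2(B(x,CK))}$.
Therefore
\begin{equation}\label{eq:bottom}
\|p-p\circ y_0\|_{L^2(\R^3)}\le CK^{5/2}\|\nabla p\|_{H^2}\le CK^3|f|.
\end{equation}
We conclude by adding \eqref{eq:top}, \eqref{eq:bottom}, and \eqref{eq:middle} for $0\le j<J$.\qedhere
\end{step}
\end{proof}

\subsection{Proof of the friction estimate}

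\begin{proof}[Proof of Proposition \ref{prop:friction}]
Assume (G1)--(G4) and fix $k$.
We test \eqref{eq:stokes} with a function that separates $S_k^-$ from $S_k^+$.

Let $d_\pm(x)$ be the distance from $x$ to $S_k^\pm$, and let $s=d_-+d_+$.
Let $\zeta\in C_0^\infty(B_4)$ take values in $[0,1]$ and equal $1$ on $B_2$.
Define
\[
\theta(x)=\zeta(x/L)\,\min\Big\{1,\ \max\Big\{0,\ \frac{2(d_+(x)-d_-(x))}{1+s(x)}\Big\}\Big\}.
\]
Then $|\nabla\theta|\le C(1+s)^{-1}+CL^{-1}$, and $s\le10L$ on $B_{4L}$.
By (G3), for dyadic $r\in[1,20L]$ the set $\{s\le r\}$ is covered by at most $K^2L/r$ balls of radius $r$.
Its volume is thus at most $CK^2Lr^2$.
Summing over $r$,
\begin{equation}\label{eq:theta}
\|\nabla\theta\|_{L^2}^2\le CK^2L\log N .
\end{equation}

Call $i$ a contact index if $s(X_i)\le10$.
The covering with $r=16$ and (G2) show that there are at most $CK^3L$ contact indices.
If $i$ is not a contact index, then on $B(X_i,1)$ we have $\theta=1$ when $i<k$, and $\theta=0$ when $i\ge k$.
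Hence, for a unit vector $e\in\R^3$,
\[
\Big|\sum_{i<k}f_i\cdot e-\int\theta\,e\cdot F\,dx\Big|\le C(K^3L)^{1/2}|f| .
\]
On the other hand, \eqref{eq:stokes} gives
\[
\int\theta\,e\cdot F\,dx=\int\big(\nabla\theta\cdot\nabla(u\cdot e)-(p-\bar p)\,e\cdot\nabla\theta\big)\,dx .
\]
Combining these with \eqref{eq:theta}, Lemma \ref{lem:pressure}, and \eqref{eq:var}, we obtain
\[
(\sigma_k\cdot e)^2\le CK^8L(\log N)^3\,\sigma\cdot A\sigma\le CK^{10}\sqrt N\,\sigma\cdot A\sigma .
\]
By \eqref{eq:var} again, each of the $3N$ diagonal entries of $A^{-1}$ is at most $CK^{10}\sqrt N$.
The proposition now follows from Lemma \ref{lem:geometry}.
\end{proof}

\section{Metastability and Collapse}\label{sec:proofs}

Fix a Lipschitz function $\eta:[0,\infty)\to[0,1]$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$.

\subsection{Proof of Theorem \ref{thm:coil}}

\begin{proof}
Let $L=K\sqrt N$, and let $W_0=CK^{10}N^{3/2}$ be the bound in Proposition \ref{prop:friction}.
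We apply Lemma \ref{lem:exit} with $\nu=\mu$, $v=\kappa b$, and
\[
\Omega=\{\tr A^{-1}<3W_0,\ \diam b<3L\},\qquad\chi=\eta\Big(\frac{\tr A^{-1}}{W_0}\Big)\,\eta\Big(\frac{\diam b}{L}\Big).
\]

\setcounter{step}{0}
\begin{step}[Relaxation and driving]
In $\Omega$ we have $A\ge(3W_0)^{-1}I$.
By \eqref{eq:BE}, we may take $\tau=6W_0$.

To bound $\Phi$, set $X_0=0$ and let
\[
w=\tfrac13\operatorname{curl}\big(\zeta(x/4L)\,(\kappa x)\times x\big),
\]
with $\zeta$ as above.
This field is divergence-free and compactly supported, and $\|\nabla w\|_{L^2}^2\le C\ed^2L^3$.
Since $\tr\kappa=0$, it equals $\kappa x$ on $B_{8L}$.
As $\phi$ is radial, $(\phi*w)(X_i)=\kappa X_i$.
With the notation \eqref{eq:stokes},
\[
\sigma\cdot\kappa b=\sum_if_i\cdot\kappa X_i=\int F\cdot w\,dx=\int\nabla u:\nabla w\,dx .
\]
By \eqref{eq:var}, $\Phi\le\Phi_0:=C\ed^2L^3$ in $\Omega$.
Consequently
\begin{equation}\label{eq:small}
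\tau\Phi_0\le CK^{13}\ed^2N^3\le C/K .
\end{equation}
\end{step}

\begin{step}[The exit time]
By Proposition \ref{prop:friction}, $\mu(\chi<1)\le\exp(-c'K^{3/10})$ for some $c'>0$.
By \eqref{eq:Abounds} and the boundedness of $\nabla G_\phi$, we have $|\nabla\chi|\le N^C$.
Hence $\cE(\chi)\le N^C\mu(\chi<1)$.
Take $T=\exp(c'K^{3/10}/8)$.
Lemma \ref{lem:exit}(b), Remark \ref{rmk:boundary}, and \eqref{eq:small} give
\[
\PP_\mu(T_\Omega\le T)\le N^C\,T\exp(-c'K^{3/10}/2)\le1/T ,
\]
which is the first claim.

For $t\le T$, the law of $b(t)$ is $h_t\mu$ plus a measure of mass at most $1/T$.
By Lemma \ref{lem:exit}(a) and \eqref{eq:small},
\[
\|h_t-1\|_{L^2(\mu)}^2\le e^{C/K}-1+2/T\le C/K .
\]
This proves the second claim.\qedhere
\end{step}
\end{proof}

\subsection{Proof of Theorem \ref{thm:stretch}}

Here we compare with a chain whose mobility is $mI$.
Let $\gamma=\ed/m$, so that $2\lambda\le\gamma\le N^{-3/2}$, and set
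\begin{equation}
\Psi(b)=U(b)-\frac\gamma2\,b\cdot R^{-1}\hat\kappa b,\qquad d_k=\min\{k,N+1-k\}.
\end{equation}
The following lemma is proved in Appendix \ref{app:stretch}.

\begin{lemma}\label{lem:stretch}
There are absolute constants $c_1,c_2>0$ and a critical point $b^*$ of $\Psi$ with the following properties.
The ball $\Omega=\{|b-b^*|<c_1\ell/N\}$ satisfies $\max_k|b_k|\le\ell(1-1/(8N))$ throughout, and in $\Omega$,
\[
\nabla^2\Psi\ge c_2I,\qquad b_k\cdot e_1\ge\frac{\ell d_k}{4N},\qquad b_k\cdot e_1\ge c_2\ell\min\{1,\gamma Nd_k\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:stretch}]
Let $\nu\propto e^{-\Psi}\mathbf 1_\Omega\,db$ and $r=c_1\ell/N$.
In $\Omega$ we have $|X_N-X_0|\ge\ell\sum_kd_k/(4N)\ge N\ell/16$.
Also $|U|+|\Psi|\le(N\ell)^C$ there, and the volume of $\Omega$ is at least $N^{-CN}$.
Since $\int_\cO e^{-U}\le C^N$, this gives the bound on $d\nu/d\mu$.
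It remains to estimate $T_\Omega$.

\setcounter{step}{0}
\begin{step}[Relaxation and driving]
By \eqref{eq:BE} and \eqref{eq:Abounds}, we may take $\tau=CN^2$.
Write $M=mI+M'$, where $M'$ consists of the off-diagonal blocks, and let $\bar X$ be the center of mass.
Then $D^TR^{-1}b=X-\bar X$, and the drift relative to $\nu$ is
\[
v=\ed\hat\kappa b-\gamma AR^{-1}\hat\kappa b=-\gamma DM'\hat\kappa(X-\bar X).
\]
Since $A\ge R$ and $D^TR^{-1}D$ is an orthogonal projection,
\begin{equation}\label{eq:Phis}
\Phi\le\gamma^2\,|M'\hat\kappa(X-\bar X)|^2 .
\end{equation}

The sequence $\min\{1,\gamma Nd_k\}$ is concave and nonnegative, so its average over an interval is at least half its value at either endpoint.
Put $a_i=\min\{1,\gamma N(1+\min\{i,N-i\})\}$.
Lemma \ref{lem:stretch} then gives $|X_i-X_j|\ge c\ell a_i|i-j|$.
Since $|X_j-\bar X|\le N\ell$, the $i$-th component of $M'\hat\kappa(X-\bar X)$ is at most $Ca_i^{-1}N\log N$.
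By \eqref{eq:Phis},
\[
\Phi\le C\gamma^2N^2(\log N)^2\big(N+(\gamma N)^{-2}\big)\le\Phi_0:=C(\log N)^2 .
\]
Thus $\tau\Phi_0\le CN^2(\log N)^2$.
This is $o(r^2)$, because $r^2\ge c_1^2N^2(\log N)^4$.
\end{step}

\begin{step}[The exit time]
The function $\Psi-\frac{c_2}2|b-b^*|^2$ is convex and has a critical point at $b^*$, so it is nondecreasing along rays from $b^*$.
Hence $|b-b^*|$ under $\nu$ is stochastically dominated by the length of a centered Gaussian vector in $\R^{3N}$ with covariance $c_2^{-1}I$.
As $r^2\gg N$, the function $\chi=\eta(3|b-b^*|/r)$ satisfies
\[
\nu(\chi<1)\le e^{-c'r^2},\qquad\cE(\chi)\le CNe^{-c'r^2}
\]
for some $c'>0$.
With $T=\exp(c'r^2/8)$, Lemma \ref{lem:exit}(b) gives
\[
\PP_\nu(T_\Omega\le T)\le N^C\,T\exp\big(\tau\Phi_0-c'r^2/2\big)\le1/T .\qedhere
\]
\end{step}
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:collapse}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
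Apply Theorem \ref{thm:stretch}, and Theorem \ref{thm:coil} with $K=N^{\delta/7}$.
For large $N$, both lifetimes exceed $\exp(N^{\delta/25})$, and $3K\sqrt N\le N^{1/2+\delta}<N\ell/16$.
The laws of $b(T)$ under $\PP_\mu$ and $\PP_\nu$ are therefore at total variation distance at least $1-2/T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
Apply Lemma \ref{lem:exit}(a) with $\Omega=\cO$, $\nu=\mu$, and $\tau=2/\lambda$.
Since $A\ge R$, we have $\Phi\le\ed^2\,b\cdot R^{-1}b$.
Hence $2\tau\Phi\le\frac12b\cdot Sb$, where $S=\frac\lambda2R^{-1}$ acts on $\R^{3N}$.
This matrix satisfies $\|S\|=\frac12$ and $\tr S=\lambda N(N+2)/4\le\pi^2/4$.
If $\xi$ is a standard Gaussian vector, \eqref{eq:BE} gives
\[
\int e^{\frac12b\cdot Sb}d\mu=\EE\int e^{S^{1/2}\xi\cdot b}d\mu\le\EE e^{\frac12\xi\cdot S\xi}=\det(I-S)^{-1/2}\le e^{\tr S}.
\]
So $B\le\pi^2/4$, and $\|h_t\|_{L^2(\mu)}\le C$ for the stated times.
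The claim follows from the Cauchy--Schwarz inequality and \eqref{eq:diam}.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{The role of hydrodynamic interactions}

Hydrodynamic interactions help the coil in two ways.
They reduce the dissipation caused by the flow to order $\ed^2(\diam b)^3$, as for a solid body of the same size.
They also reduce the relaxation time from $N^2$ to $N^{3/2}$, up to powers of $K$.
The product in \eqref{eq:small} is then the squared Weissenberg number $(\ed N^{3/2})^2$, again up to powers of $K$.
For a free-draining coil the two factors would be $\ed^2N^2$ and $N^2$, and the same argument would stop at $\ed\sim N^{-2}$, as it does in Theorem \ref{thm:collapse}.
In the stretched state the beads are far apart, and the interactions are too weak to change the free-draining picture.

\subsection{Future problems}

The main remaining question is the stretched state for fixed $\ell$.
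At the strain rates considered here, one expects the ends of such a chain to carry coiled blobs with many beads, inside which the interactions are not perturbative.
One would have to show that these blobs do not absorb the rest of the chain.
It would also be of interest to prove that the coil unravels for $\ed\gg N^{-3/2}$, and to find the true order of its lifetime.

Our model has no excluded volume, and the proofs use the local friction term in \eqref{eq:M}.
The Rotne--Prager mobility \cite{rotne} has no such term and degenerates when two beads coincide, so it would require a further argument.

\appendix

\section{Proof of Lemma \ref{lem:lattice}}\label{app:lattice}

For a $*$-component $\cC$ of $\mathcal B$, let $\hat\cC$ be the complement of the infinite nearest-neighbor component of $\Z^3\setminus\cC$.
It lies in the bounding box of $\cC$, so its diameter is less than $K$.
Let $\partial\cC$ be the set of sites outside $\hat\cC$ that are $*$-adjacent to $\cC$.
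It is disjoint from $\mathcal B$.
We use Kesten's theorem \cite{kesten,timar}: for every finite $*$-connected set $\cC\subset\Z^3$, the set $\partial\cC$ is nearest-neighbor connected.
Note also that a path leaving $\hat\cC$ does so by a step from $\cC$ to $\partial\cC$.

Follow a finite path $\pi$ from a site of $\cG$ to a site $z$.
Suppose we are in $\cG$ and the next site belongs to a component $\cC$.
The current site then lies in $\partial\cC$, so $\partial\cC\subset\cG$.
If $z\notin\hat\cC$, the site of $\pi$ after its last visit to $\hat\cC$ is also in $\partial\cC$.
We move to that site along $\partial\cC$ and continue.
The procedure ends in one of two ways:
\begin{itemize}
\item we reach $z$ by a path in $\cG$ that stays within distance $K+1$ of $\pi$;
\item we find a component $\cC$ with $z\in\hat\cC$ and $\partial\cC\subset\cG$.
\end{itemize}
If $z\in\cG$, the second case is impossible, and a coordinatewise monotone $\pi$ gives (ii).
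If $z\notin\cG$, the second case occurs.
Every infinite self-avoiding path from $z$ then leaves $\hat\cC$ through $\partial\cC$, which gives (i).\qed

\section{Proof of Lemma \ref{lem:stretch}}\label{app:stretch}

Let $\cT(x)=x/(1-x^2)$.
Operations on vectors in $\R^N$ are taken componentwise.
As an $N\times N$ matrix, $R$ satisfies
\begin{equation}\label{eq:green}
R^{-1}_{kj}=\frac{\min\{k,j\}\,(N+1-\max\{k,j\})}{N+1}\ge\frac{d_kd_j}{N+1},\qquad\sum_jR^{-1}_{kj}\le\frac{Nd_k}2 .
\end{equation}

\setcounter{step}{0}
\begin{step}[The stretched profile]
Minimize $-\frac12\sum_k\log(1-x_k^2)-\frac\gamma2x\cdot R^{-1}x$ over $(-1,1)^N$.
The minimum is attained, and it is negative because $\gamma>\lambda$.
Since $R^{-1}$ has positive entries, we may take the minimizer $x^*$ nonnegative.
It satisfies
\begin{equation}\label{eq:EL}
\cT^*:=\cT(x^*)=\gamma R^{-1}x^*,
\end{equation}
so $x^*>0$.
The configuration $b_k^*=\ell x_k^*e_1$ is a critical point of $\Psi$.

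Pairing \eqref{eq:EL} with the positive eigenvector of $R$ gives $\max_k(1-x_k^{*2})^{-1}\ge\gamma/\lambda\ge2$.
Hence $\max_k\cT_k^*\ge1$.
Extended by zero to $k=0$ and $k=N+1$, the sequence $\cT^*$ is concave, so $\cT^*_k\ge d_k/N$.
As $x\ge\min\{\frac12,\frac34\cT(x)\}$ on $[0,1)$, we get
\begin{equation}\label{eq:x1}
x_k^*\ge\frac{d_k}{2N}.
\end{equation}
In particular, $x_j^*\ge\frac18$ when $d_j\ge N/4$.
By \eqref{eq:green}, there is an absolute constant $c_0\in(0,1)$ with
\begin{equation}\label{eq:cube}
\big(R^{-1}x^{*3}\big)_k\ge c_0Nd_k\ge c_0\big(R^{-1}x^*\big)_k .
\end{equation}
Thus $c_0\gamma Nd_k\le\cT_k^*\le\gamma N^2\le N$, which implies
\begin{equation}\label{eq:x2}
x_k^*\ge\frac{c_0}{2}\min\{1,\gamma Nd_k\},\qquad1-x_k^{*2}\ge\frac1{2N}.
\end{equation}
If $c_1\le\frac18$, then in $\Omega$ we have $|b_k|\le\ell(1-1/(8N))$ and $b_k\cdot e_1\ge\ell x_k^*/2$.
The lower bounds on $b_k\cdot e_1$ follow from \eqref{eq:x1} and \eqref{eq:x2}.
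\end{step}

\begin{step}[Convexity at $b^*$]
For $|z|<1$,
\begin{equation}\label{eq:hess}
\nabla^2V(\ell z)=\frac{I}{1-|z|^2}+\frac{2z\otimes z}{(1-|z|^2)^2}.
\end{equation}
Let $P=\nabla^2U(b^*)\ge I$.
It does not mix the three coordinate directions, and in the direction $e_1$ it equals $Q=\diag(\cT'(x_k^*))$.
We have $\cT(x)/\cT'(x)\le x-x^3$ on $[0,1)$.
By \eqref{eq:EL} and \eqref{eq:cube},
\[
\gamma R^{-1}Q^{-1}\cT^*\le\gamma R^{-1}(x^*-x^{*3})\le(1-c_0)\cT^* .
\]
The matrix $\gamma R^{-1}Q^{-1}$ has positive entries and $\cT^*>0$, so its spectral radius is at most $1-c_0$.
Equivalently, $\gamma R^{-1}\le(1-c_0)Q$ as quadratic forms.
The other two entries of $\hat\kappa$ are nonpositive.
Hence $\gamma R^{-1}\hat\kappa\le(1-c_0)P$.
\end{step}

\begin{step}[Convexity in $\Omega$]
Let $z=b_k/\ell$ and $z^*=b_k^*/\ell$, so that $|z-z^*|\le c_1/N$.
By \eqref{eq:x2}, the ratio $(1-|z|^2)/(1-|z^*|^2)$ is within $4c_1$ of $1$, and $1-|z|^2\ge1/(4N)$.
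Moreover, for $\xi\in\R^3$,
\[
(z\cdot\xi)^2\ge(1-c_1)(z^*\cdot\xi)^2-c_1N^{-2}|\xi|^2 .
\]
Inserting these bounds in \eqref{eq:hess} gives $\nabla^2U\ge(1-Cc_1)P$ in $\Omega$.
For small $c_1$ we conclude that $\nabla^2\Psi\ge\frac{c_0}2P\ge\frac{c_0}2I$.
The lemma holds with $c_2=c_0/4$.\qed
\end{step}

\end{document}
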